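\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\CR}{\mathcal R}
\newcommand{\CL}{\mathcal L}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\Tick}{\mathsf{Tick}}
\newcommand{\Load}{\mathsf{Load}}
\newcommand{\Send}{\mathsf{Send}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Add}{\mathsf{Add}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\suc}{succ}

\title{The light cones of automorphisms of a shift of finite type}
\author{Claude}
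\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Cyr, Franks, and Kra, the edges of the asymptotic light cone of a shift endomorphism are nonexpansive subspaces of its spacetime. They asked if an edge can have irrational slope for an automorphism of a shift of finite type, and if so, which slopes occur. We give a complete answer. For each full shift, we determine all pairs consisting of the cone of an automorphism and the cone of its inverse: the only constraints are semicomputability of the edges and one arithmetic condition for each prime dividing the size of the alphabet. We also determine all pairs of cones, and all expansive components, that occur in the class of shifts of finite type. In particular, the full two shift has automorphisms with irrational and with uncomputable edges, and it has a range distorted automorphism whose inverse is not range distorted.
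\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be an infinite shift over a finite alphabet and let $\phi$ be an endomorphism of $X$. Stacking the points of a $\phi$-orbit in rows produces a coloring of $\Z^2$, and these colorings form the spacetime of $\phi$. The extreme velocities $\alpha^-(\phi)\le\alpha^+(\phi)$ at which a perturbation can travel under iteration bound an interval $I(\phi)$, and the lines $u=mv$ with $m\in I(\phi)$ sweep out the asymptotic light cone. These velocities are topological versions of the Lyapunov exponents of~\cite{Sh,T}. The main theorem of Cyr, Franks, and Kra~\cite[Theorem 4.4]{CFK} is that both edges of the cone are nonexpansive in the sense of Boyle and Lind~\cite{BL}. It leaves open which lines these are. Every rational interval occurs on some full shift~\cite[Example 3.13]{CFK}, and in~\cite[Question 5.7]{CFK} it is asked if an automorphism of a shift of finite type can have an irrational edge, which edges are possible, and what the components of the expansive subspaces can be. Related questions appear in~\cite[\S11]{Bo} and~\cite{N}.

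Much is known if $X$ need not be of finite type. Hochman~\cite{Ho} showed that any line is the unique nonexpansive line of some $\Z^2$-subshift. Guillon and Zinoviadis (see~\cite{Z}) showed that the sets of nonexpansive lines of $\Z^2$-shifts of finite type are the effectively closed sets. Their local rules are only partially defined, and the rows of their systems need not form a shift of finite type. For full shifts, Kopra~\cite{K} proved that no algorithm approximates $\alpha^+(\phi)$ from the block code of $\phi$, although this does not produce an irrational value. Guillon and Salo~\cite{GS} constructed automorphisms of infinite order with $I(\phi)=\{0\}$, and Schmieding~\cite{S} bounded $\alpha^\pm$ in terms of the dimension representation. We know of no earlier example with an irrational edge on a shift of finite type.

We give an exact converse to the theorem of Cyr, Franks, and Kra for these shifts. Call a compact interval \emph{effective} if its left endpoint is the limit of an increasing computable sequence of rationals and its right endpoint is the limit of a decreasing one. For an automorphism, set $J(\phi)=-I(\phi^{-1})$. Our main result (Theorem~\ref{thm:full}) is that intervals $I$ and $J$ are equal to $I(\phi)$ and $J(\phi)$ for some automorphism of the full shift on $N$ symbols if and only if both are effective and
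\[
I\cap J\cap \tfrac1{v_p(N)}\Z\ne\emptyset\quad\text{for every prime $p$ dividing $N$},
\]
where $v_p(N)$ is the exponent of $p$ in $N$. If the shift of finite type is allowed to vary, the displayed condition becomes $I\cap J\cap\Q\ne\emptyset$ (Theorem~\ref{thm:sft}). On any one shift of finite type with positive entropy, the values of $\alpha^+$ are exactly the upper semicomputable reals (Corollary~\ref{cor:edges}). We also list the arcs that occur as expansive components (Corollary~\ref{cor:components}).

The constraints are proved in \S\ref{sec:constraints}. Most of the work is in \S\ref{sec:hierarchy}, where we build a sequence of $\Z^2$-subshifts, each simulating the next. In \S\ref{sec:realize} we turn these into automorphisms. Self-simulation is the method of G\'acs~\cite{G} and of Durand, Romashchenko, and Shen~\cite{DRS}, and the idea of adjusting a direction slightly at each level is taken from~\cite{Ho,Z}. The additional difficulty on a full shift is that incorrect configurations can be neither forbidden nor erased, and none of them may carry a signal faster than the correct ones do. We arrange that every defect, at every level, is either harmless or a permanent barrier. For this we use uncomputation~\cite{Be} and the technique of computing with registers whose initial contents are unknown~\cite{BC,Ba}.

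\section{Background}

\subsection{Light cones}
We write $\sigma$ for the left shift. An \emph{endomorphism} of $X$ is a continuous surjection commuting with $\sigma$, and $\Aut(X)$ is the group of invertible endomorphisms. See~\cite{LM} for general background.

\smallskip
\noindent\textbf{Standing assumption}: All one dimensional shifts are infinite.
\smallskip

Let $W^+(n,\phi)$ be the least integer $w$ such that $\phi^nx$ and $\phi^ny$ agree on $[w,\infty)$ whenever $x$ and $y$ agree on $[0,\infty)$. Let $W^-(n,\phi)$ be the greatest $w$ such that they agree on $(-\infty,w]$ whenever $x$ and $y$ agree on $(-\infty,0]$. By~\cite[\S3]{CFK}, the limits $\alpha^\pm(\phi)=\lim_n W^\pm(n,\phi)/n$ exist and
\begin{equation}\label{eq:inf}
\sup_{n\ge1}\frac{W^-(n,\phi)}n=\alpha^-(\phi)\le\alpha^+(\phi)=\inf_{n\ge1}\frac{W^+(n,\phi)}n .
\end{equation}

\begin{defn}
Set $I(\phi)=[\alpha^-(\phi),\alpha^+(\phi)]$. If $\phi\in\Aut(X)$, set $J(\phi)=-I(\phi^{-1})$.
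\end{defn}

Thus $J(\phi)$ describes the cone of $\phi^{-1}$, drawn in the spacetime of $\phi$. We use the following elementary properties of $I$, and their analogs for $J$, without comment (compare~\cite[Propositions 3.12 and 5.3]{CFK}). It is a conjugacy invariant, and $I(\phi^n)=nI(\phi)$ for $n\ge1$. As $\sigma$ moves symbols to the left, $I(\sigma^k\phi)=I(\phi)-k$. Commuting automorphisms satisfy $I(\phi\psi)\subset I(\phi)+I(\psi)$. Restricting to an infinite invariant subshift can only shrink $I$, and $I(\phi\times\psi)$ is the convex hull of $I(\phi)\cup I(\psi)$.

\subsection{Expansive half spaces}
Let $Y$ be a $\Z^2$-subshift. An open half space $H\subset\R^2$ whose boundary contains $0$ is \emph{expansive} if any two points of $Y$ that agree on some translate of $H$ are equal. A line is expansive if and only if both half spaces that it bounds are. A set $S\subset\Z^2$ \emph{codes the origin} if points of $Y$ that agree on $S$ also agree at $0$. The following is standard.

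\begin{lemma}\label{lem:finite}
The half space $H$ is expansive if and only if some finite subset of $H\cap\Z^2$ codes the origin.
\end{lemma}

\begin{proof}
If $H$ is expansive, the set exists by compactness. Conversely, if $S$ is such a set, then two points that differ at $z$ also differ somewhere in $z+S$. Iterating, they differ in every translate of $H$.
\end{proof}

The \emph{spacetime} $\U(\phi)$ of $\phi\in\Aut(X)$ consists of the colorings $(u,v)\mapsto(\phi^vx)[u]$ with $x\in X$. Let $\CR(\phi)$ be the set of $m\in\R$ such that $\{u>mv\}$ is not expansive for $\U(\phi)$, and define $\CL(\phi)$ in the same way using $\{u<mv\}$.

\begin{thm}[{Cyr, Franks, and Kra~\cite[Theorem 4.4 and Proposition 4.5]{CFK}}]
We have $\alpha^+(\phi)=\max\CR(\phi)$ and $\alpha^-(\phi)=\min\CL(\phi)$.
\end{thm}

Since $\U(\phi^{-1})$ is the reflection of $\U(\phi)$ in the horizontal axis, it follows that
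\begin{equation}\label{eq:IJ}
I(\phi)=[\min\CL(\phi),\max\CR(\phi)],\qquad J(\phi)=[\min\CR(\phi),\max\CL(\phi)].
\end{equation}

\subsection{Semicomputable numbers}
A real number $b$ is \emph{upper semicomputable} if some Turing machine enumerates the rationals greater than $b$. It is \emph{lower semicomputable} if $-b$ is upper semicomputable, and \emph{computable} if both hold. Not every upper semicomputable number is computable. An interval $[a,b]$ with $a\le b$ is \emph{effective} if $a$ is lower semicomputable and $b$ is upper semicomputable.

\section{Constraints on the light cone}\label{sec:constraints}

\subsection{A computability constraint}

\begin{lemma}\label{lem:effective}
If $\phi$ is an endomorphism of a shift of finite type, then $I(\phi)$ is effective.
\end{lemma}

\begin{proof}
By compactness, $W^+(n,\phi)\le w$ if and only if for some $k$ the word $x[0,k]$ always determines $(\phi^nx)[w]$. For given $n,w,k$ this is decidable, because the language of the shift is. By~\eqref{eq:inf} we can thus enumerate the rationals greater than $\alpha^+(\phi)$. The argument for $\alpha^-$ is symmetric.
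\end{proof}

\subsection{Arithmetic constraints}
Let $X_N$ be the full shift on $N\ge2$ symbols. We recall the left Welch index~\cite[\S\S14--15]{H}. To each block map $f$ in $w+1$ variables that defines a surjection of $X_N$, it assigns a positive integer $L(f)$ dividing $N^w$. It is multiplicative under composition. Adjoining an unused variable on the left multiplies it by $N$, and adjoining one on the right does not change it.

\begin{prop}\label{prop:padic}
Let $\phi$ be an endomorphism of $X_N$ and let $p$ be a prime dividing $N$. Then $I(\phi)$ meets $\frac1{v_p(N)}\Z$. If $\phi$ is an automorphism, then so does $I(\phi)\cap J(\phi)$.
\end{prop}

\begin{proof}
Write $(\phi x)[0]=f(x[-a,-a'])$ and set $\eta(\phi)=N^a/L(f)$. This rational number is independent of the window, and $\eta$ is multiplicative. On a full shift, $\phi^n$ can be written with window $[-W^+,-W^-]$, where $W^\pm=W^\pm(n,\phi)$ (see~\cite[Lemma 3.17]{CFK}). Hence $N^{W^+}\eta(\phi)^{-n}$ is an integer dividing $N^{W^+-W^-}$, and so
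\[
W^-v_p(N)\le n\,v_p(\eta(\phi))\le W^+v_p(N).
\]
Letting $n\to\infty$ gives $v_p(\eta(\phi))/v_p(N)\in I(\phi)$. For an automorphism $\eta(\phi^{-1})=\eta(\phi)^{-1}$, and so the same number lies in $J(\phi)$.
\end{proof}

It is shown in~\cite[\S5.1]{CFK} that $I(\phi)\cap J(\phi)$ is never empty. For shifts of finite type more is true. Counting rays to compare $\alpha^\pm$ with the dimension representation, as we do next, is the method of~\cite{S}.

\begin{prop}\label{prop:rational}
If $X$ is a shift of finite type and $\phi\in\Aut(X)$, then $I(\phi)\cap J(\phi)$ contains a rational number.
\end{prop}

\begin{proof}
We may assume that $X$ is an edge shift. We are free to replace $\phi$ by a power and $X$ by an infinite invariant subshift.

If $X$ has zero entropy, its irreducible components are cycles. As $X$ is infinite, there are distinct cycles $C,C'$ such that some path leads from $C$ to $C'$ and no such path meets a third cycle. The points backward asymptotic to $C$ and forward asymptotic to $C'$ form finitely many $\sigma$-orbits. A power of $\phi$ fixes all periodic points and so permutes these orbits. Thus $\phi^nx=\sigma^kx$ for such a point $x$ and some $n\ge1$. Restricting to the orbit closure of $x$ gives $-k/n\in I(\phi)\cap J(\phi)$.

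Otherwise we may assume that $X$ is irreducible, with Perron eigenvalue $\beta>1$. Choose positive left and right eigenvectors $l,r$ with entries in $\Q(\beta)$. For $x\in X$, let $\xi$ be the initial vertex of the edge $x[m]$. The \emph{right ray} $\{y\colon y[m,\infty)=x[m,\infty)\}$ of level $m$ is given weight $\beta^ml(\xi)$, and the \emph{left ray} $\{y\colon y(-\infty,m)=x(-\infty,m)\}$ is given weight $\beta^{-m}r(\xi)$. The weights extend additively to finite unions of rays of one kind. An automorphism preserves these two classes of sets and multiplies their weights by positive constants $\eta$ and $\eta'$, respectively (see~\cite[\S3]{Bd} or~\cite[\S3]{S}). The measure of maximal entropy is $\phi$-invariant and is locally the product of the two weights, and so $\eta'=\eta^{-1}$.

Write $\eta=\beta^s$ and $W(n)=W^+(n,\phi)$. The preimage under $\phi^n$ of a right ray of level $W(n)$ is a union of finitely many right rays of level $0$, say $m_n\ge1$ of them. Therefore, for suitable vertices,
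\begin{equation}\label{eq:rays}
\eta^{-n}\beta^{W(n)}l(\xi)=l(\xi_1)+\dots+l(\xi_{m_n}).
\end{equation}
This shows that $\eta\in\Q(\beta)$ and, as the right side is bounded away from $0$, that $s\le\alpha^+(\phi)$. Left rays give $s\ge\alpha^-(\phi)$. Applying this also to $\phi^{-1}$, we have $s\in I(\phi)\cap J(\phi)$.

We are done unless this intersection is $\{s\}$, in which case $s$ is an endpoint of $I(\phi)$ or of $J(\phi)$. Inverting $\phi$ or reflecting $\Z$ as needed, assume that $s=\alpha^+(\phi)$. Then~\eqref{eq:rays} gives $m_n=e^{o(n)}$. Apply any normalized absolute value $\|\cdot\|$ of $\Q(\beta)$ to~\eqref{eq:rays}, take $n$th roots, and let $n\to\infty$, obtaining $\|\beta\|^s\le\|\eta\|$. By the product formula, equality holds at every place. Hence the logarithmic height satisfies $h(\eta^a\beta^{-b})=|as-b|\,h(\beta)$ for all $a,b\in\Z$, and $h(\beta)>0$. If $s$ were irrational, $\Q(\beta)$ would contain infinitely many elements of bounded height, contrary to Northcott's Theorem.
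\end{proof}

\section{A hierarchy of two dimensional shifts}\label{sec:hierarchy}

Throughout this section we fix a lower semicomputable number $c>0$. The goal is Theorem~\ref{thm:hierarchy}, which describes the expansive half spaces of a $\Z^2$-subshift built from $c$. We construct shifts $Y_k$ in which information moves only to the right, possibly across many columns in one time step. A long stretch of columns of $Y_k$ can pass information only by simulating $Y_{k+1}$. The simulation imposes a delay of $\delta_k$ rows for every $Q_k$ columns, and $c$ is encoded in the sum of the delays.

\subsection{The parameters}
For $k\ge1$, set
\[
M_k=2^{3k},\quad Q_k=2^{k^3},\quad T_k=2^{4k}Q_k,\quad P_k=\prod_{1\le j<k}\frac{T_j}{Q_j}=2^{2k(k-1)},\quad \theta_k=\frac{P_k}{Q_k}.
\]
The $\theta_k$ are decreasing powers of $2$.

\begin{lemma}\label{lem:delta}
There are integers $\delta_k$, computable in time polynomial in $k$, such that $2^{7k}\le\delta_k\le2^{7k}+Q_k$ and $\sum_{k\ge1}\delta_k\theta_k\in c+\Z$.
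\end{lemma}

\begin{proof}
Choose $c'\in(0,1]$ congruent to $c-\sum_k2^{7k}\theta_k$ modulo $1$. The sum is computable, and so some machine enumerates the rationals less than $c'$. Take the maximum of $0$ and the rationals printed in its first $k$ steps, and round down to a multiple $c_k$ of $\theta_k$. With $c_0=0$, the sequence $c_k$ is nondecreasing and tends to $c'$. Set $\delta_k=2^{7k}+(c_k-c_{k-1})/\theta_k$.
\end{proof}

When $k$ is fixed, we write $M,Q,T,\delta$ without subscripts.

\subsection{Shifts of level $k$}
A \emph{key} of level $k$ is a pair $\kappa=(a,\tau)$, with \emph{address} $0\le a<Q$ and \emph{clock} $\tau\in\Z/T\Z$. We identify keys with binary words of length $\log_2(QT)$. Define
\[
\suc(a,\tau)=(a+1,\tau)\ \text{ if }a<Q-1,\qquad \suc(Q-1,\tau)=(0,\tau-\delta).
\]
Let $D=\mathbb F_2^5$, and call its five coordinates \emph{tracks}. A \emph{rule} of level $k$ is a family of maps $g_\kappa\colon D\to D$ indexed by the keys. Given a rule, let $F(\kappa',\kappa,w)$ be $g_\kappa(w)$ if $\kappa=\suc\kappa'$, and $0$ otherwise.

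\begin{defn}
The shift defined by the rule consists of all colorings of $\Z^2$ by triples $(\epsilon,\kappa,w)$, with $\epsilon\in\{0,1\}$, $\kappa$ a key, and \emph{data} $w\in D$, such that for all $(i,t)$,
\begin{equation}\label{eq:rule}
\begin{gathered}
\epsilon(i,t)=\epsilon(i,t-1),\qquad \kappa(i,t)=\kappa(i,t-1)+(0,1),\\
w(i,t)=w(i,t-1)+\epsilon(i,t)\,F\bigl(\kappa(i-1,t),\kappa(i,t),w(i-1,t)\bigr).
\end{gathered}
\end{equation}
Column $i$ is \emph{dead} if $\epsilon=0$ on it. It is \emph{linked} if $\epsilon=1$ on it and $\kappa(i,t)=\suc\kappa(i-1,t)$ for one, and hence every, $t$.
\end{defn}

Note that the left neighbor in~\eqref{eq:rule} is read in row $t$, after it has been updated. Given column $i-1$, any one entry of column $i$ can be chosen freely, and it determines the rest of the column. A column that is not linked has constant data. In particular, any solution of~\eqref{eq:rule} on the columns $i\le0$ extends to $\Z^2$ by appending a fixed choice of dead columns.

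For $\mu\in\R$, let
\[
H^\downarrow_\mu=\{(i,t)\colon t+\mu i<0\},\qquad H^\uparrow_\mu=\{(i,t)\colon t+\mu i>0\}.
\]

\begin{lemma}\label{lem:apriori}
For any rule, $H^\downarrow_\mu$ is expansive if $\mu>0$, and $H^\uparrow_\mu$ is expansive if $\mu<1$.
\end{lemma}

\begin{proof}
Each of $\{(0,-1),(-1,0)\}$ and $\{(0,1),(-1,1)\}$ codes the origin.
\end{proof}

\subsection{Programs, gates, and wires}
We specify a rule by a program acting on columns $-Q\le a<Q$, each of which holds five bits. An \emph{elementary gate} in column $a$ adds to one bit of column $a$ a Boolean function of the bits of column $a-1$. A \emph{step} is a set of elementary gates in distinct columns, performed from left to right. A \emph{program} is a sequence of steps numbered $0,\dots,T-1$ that modifies only tracks $1$--$4$ of the columns $a\ge0$ and track $5$ of the columns $a<0$. We say that it \emph{owns} these bits.

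A program defines the following rule. The vector $g_{(a,\tau)}(w)$ is the sum of the vectors added by two elementary gates when their left neighbor holds $w$: the gate of step $\tau$ in column $a$, and the gate of step $\tau-\delta \pmod T$ in column $a-Q$. An absent gate contributes $0$.

To interpret this, call the columns $jQ\le i<(j+1)Q$ \emph{colony $j$}, and call the rows $j\delta+sT+\tau$ with $0\le\tau<T$ its \emph{cycle $s$}. A coloring is \emph{standard} on colony $j$ if $\epsilon=1$ there and $\kappa(jQ+a,j\delta+sT+\tau)=(a,\tau)$. On standard colonies, \eqref{eq:rule} says exactly that each colony $j$ runs the program, translated by $jQ$, once in each of its cycles. It runs $\delta$ steps behind colony $j-1$, and different colonies own disjoint sets of bits.

The \emph{bus} is the sequence of owned bits $b_a$ on track $5$ for $a<0$ and on track $4$ for $a\ge0$. A \emph{literal} is a bit or its complement. A \emph{gate} adds to an owned target bit a product of literals from the $4M$ columns preceding the target, where neither the target nor the literals are on the bus. The empty product is $1$. Every gate is an involution. The next lemma is a one-way form of a device from~\cite{BC,Ba}.

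\begin{lemma}\label{lem:gate}
A gate can be performed in $16M$ steps, reading only its literals and the bus. The bus may have any contents, and these are restored.
\end{lemma}

\begin{proof}
Let the target be in column $a_1$ and set $a_0=a_1-4M$. Let $\pi_a$ be the product of the literals in column $a$. Define a sequence of elementary gates as follows. For $a=a_0+1,\dots,a_1-1$, add $\pi_{a-1}b_{a-1}$ to $b_a$. Then add $\pi_{a_1-1}b_{a_1-1}$ to the target. Then undo the additions to the bus in reverse order. The net effect is to add to the target $b_{a_0}\prod_a\pi_a$, plus a term that does not involve $b_{a_0}$. Perform this sequence, flip $b_{a_0}$, perform it again, and flip $b_{a_0}$ again. This adds $\prod_a\pi_a$ to the target and uses $16M$ elementary gates, which we perform one per step.
\end{proof}

A \emph{wire} is a sequence of bits $\omega_0,\dots,\omega_m$ in consecutive columns of one track, where $M$ divides $m$. Its \emph{sweep} is the single step that adds $\omega_{a-1}$ to $\omega_a$ for $a=1,\dots,m$. Given bits $p_h$ and $q_h$ off the wire, for $0\le h<h_0\le M$, to \emph{transmit} $p$ to $q$ means to do the following for each $h$ in turn: add $p_h$ to $\omega_0$, sweep, add $\omega_m$ to $q_h$, and add $p_h$ to $\omega_0$.

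\begin{lemma}\label{lem:wire}
If the wire is initially zero, transmission adds $p_h$ to $q_h$ for each $h$.
\end{lemma}

\begin{proof}
Let $\Omega_a\in\mathbb F_2[\zeta]/(\zeta^{h_0})$ have as its coefficient of $\zeta^h$ the value of $\omega_a$ just after sweep $h$. Then $\Omega_0=\sum_h p_h\zeta^h$ and $(1+\zeta)\Omega_a=\Omega_{a-1}$. Since $M$ is a power of $2$, we have $(1+\zeta)^m=(1+\zeta^M)^{m/M}=1$, and so $\Omega_m=\Omega_0$.
\end{proof}

\subsection{The program}\label{subsec:program}
Fix a universal Turing machine with one semi-infinite tape, which simulates each machine with polynomial slowdown, leaves the output at the start of the tape, and stays fixed after halting. For a binary word $e$ and $k\ge k_0+|e|$, we define a program $\Pi(e,k)$. Here $k_0$ is an absolute constant, large enough for the size estimates below.

Let $n=O(k^3)$ be the length of a key of level $k+1$, so that $n<M$. We name the following owned bits.
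\begin{itemize}
\item On track $1$, the \emph{memory}. It consists of a key $\kappa$ of level $k+1$ in the $n$ columns starting at $Q-3M$, and a vector $y\in D$ in the last five columns. The less significant bits of the clock of $\kappa$ are on the left.
\item On track $2$, the \emph{scratch} bits $z_a$ for $M\le a<Q-M$.
\item On track $3$, bits $f_w$ for $w\in D$ in columns $0,\dots,31$, bits $d_a$ for $M\le a\le Q-M$, and bits $r_w$ for $w\in D$ in the next $32$ columns.
\end{itemize}
The owned bits other than the memory form the \emph{workspace}. We write $\kappa^-,y^-$ for the memory of the colony on the left, which lies $Q$ columns to the left of $\kappa,y$. The program is assembled from five blocks.

\smallskip
\noindent$\Tick$. Add $1$ to the clock of $\kappa$. That is, starting from the most significant bit, add to each bit the product of the less significant ones.

\smallskip
\noindent$\Load$. For each $w\in D$, add to $f_w$ the indicator $[y^-=w]$.

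\smallskip
\noindent$\Send$. Transmit $(f_w)$ to $(r_w)$ along $d_M,\dots,d_{Q-M}$, but with the sweep replaced by the \emph{guarded sweep}, which adds $(1+z_{a-1})d_{a-1}$ to $d_a$ for $M<a\le Q-M$.

\smallskip
\noindent$\Eval$. Transmit $\kappa^-$ along $z_M,\dots,z_{Q-3M}$ to the next $n$ scratch bits, and call the contents of these bits $\tilde\kappa$. Then compute the $2^k\times2^k$ space-time tableau of the universal machine running the code $e$ on the input $(e,1^{k+1},\tilde\kappa,\kappa)$. The tableau is stored row after row in the scratch starting at column $Q-2M$, using a fixed number of bits for each entry, one of which is the tape symbol when that symbol is $0$ or $1$. To each bit of the first row we add the appropriate constant, bit of $\tilde\kappa$, or bit of $\kappa$. Each bit of a later row is a fixed Boolean function of at most three entries of the preceding row, and we add its minterms one at a time, padding to a fixed number of gates. Let $o_w\in D$, for $w\in D$, be the $160$ bits that represent the first $160$ tape symbols of the last row.

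\smallskip
\noindent$\Add$. Add $\sum_{w}r_wo_w$ to $y$.
\smallskip

The tableau uses $O(4^k)$ bits and gates, while $M=8^k$. So it fits in the scratch, and each block is a list of at most $M$ operations. By the choice of columns, each operation is a sweep, a guarded sweep, or a gate in the sense above. Pad each list to exactly $M$ operations and allot $16M$ steps to each operation. The \emph{inverse} of a block undoes its operations in reverse order, with $Q$ steps allotted to each. A gate is undone by repeating it, and a sweep is undone by performing its elementary gates from right to left, one per step.

The program $\Pi(e,k)$ performs
\begin{align*}
&\text{from step $0$:}&&\Tick,\ \Send,\ \Eval,\ \Add,\ \Eval^{-1},\ \Send^{-1};\\
&\text{from step $T/2$:}&&\Load,\ \Send,\ \Eval,\ \Add,\ \Eval^{-1},\ \Send^{-1},\ \Load^{-1},
\end{align*}
and is otherwise idle. In each line, the first four blocks take $64M^2\le\delta$ steps, and the whole line takes at most $\delta+3MQ\le T/2-\delta$ steps. Let $F_{e,k}$ be the function $F$ for the rule defined by $\Pi(e,k)$.

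\begin{lemma}\label{lem:fixed}
There is a word $e$ such that the following holds for all large $k$. If the scratch is zero when $\Eval$ starts in $\Pi(e,k)$, and $\kappa^-$ does not change while it runs, then it ends with $o_w=F_{e,k+1}(\kappa^-,\kappa,w)$ for all $w\in D$.
\end{lemma}

\begin{proof}
We claim that a single algorithm, given $(e,1^k,\kappa',\kappa)$ with $k\ge k_0+|e|$, prints the $160$-bit table of $F_{e,k}(\kappa',\kappa,\cdot)$ in time polynomial in $k$. It computes $\delta$ by Lemma~\ref{lem:delta}, tests whether $\kappa=\suc\kappa'$, and must then find the elementary gate of $\Pi(e,k)$ in a given step and column. All numbers involved have $O(k^3)$ binary digits. Comparison and division yield the block, the index of the operation in the block, and the position of the step within the operation. The operation is read off from its index: for the tableau, write the index as a row, a column, a bit, and a minterm. It is either one of the two sweeps or a gate with $O(n)$ explicitly located literals, and in the latter case the proof of Lemma~\ref{lem:gate} names the elementary gate. This proves the claim. Note that the algorithm never runs $e$, which enters only through constants in the first row of the tableau.

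Now let $e$ be the code of this algorithm. For large $k$, the universal machine running $e$ on $(e,1^{k+1},\kappa^-,\kappa)$ halts within time and space less than $2^k$. If the scratch is zero, then $\tilde\kappa=\kappa^-$ by Lemma~\ref{lem:wire}, and the tableau is that of this computation.
\end{proof}

Fix this $e$, write $F_k=F_{e,k}$, and let $Y_k$ be the corresponding shift. By Lemma~\ref{lem:delta}, the numbers $c-\sum_{k\ge K}\delta_k\theta_k$ are rational and tend to $c$ as $K\to\infty$. Fix $K$ so large that Lemma~\ref{lem:fixed} holds for all $k\ge K$ and
\begin{equation}\label{eq:gamma}
\gamma:=\frac1{P_K}\sum_{k\ge K}\delta_k\theta_k=\frac{c-\rho}{P_K}\quad\text{for a rational $\rho$ with }0<\rho<P_K.
\end{equation}

\subsection{Simulation}
Let $k\ge K$ and suppose that $x\in Y_k$ is standard on all colonies $j\le0$. For such $j$, define $x'(j,s)=(\epsilon,\kappa,y)$, where $\kappa,y$ is the memory of colony $j$ at the end of its cycle $s$, and $\epsilon=1$ if and only if its scratch is zero at that time. We make no assumption on the contents of the workspace.

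\begin{lemma}\label{lem:simulate}
For each $j\le0$:
\begin{enumerate}
\item The workspace of colony $j$ has the same contents at the end of every cycle.
\item These contents, $x'(j,s-1)$, and $x'(j-1,s)$ determine the bits owned by colony $j$ throughout its cycle $s$.
\item The coloring $x'$ satisfies the relations~\eqref{eq:rule} of $Y_{k+1}$ at every $(j,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only bits that colony $j$ reads and does not own are $\kappa^-$ and $y^-$. It reads $\kappa^-$ at steps in $[0,T-\delta)$ and $y^-$ at steps in $[T/2,T-\delta)$. For colony $j-1$, these are steps of the same cycle $s$, lying in $[\delta,T)$ and $[T/2+\delta,T)$ respectively. That colony changes its key only before step $\delta$, and its vector $y$ only before step $T/2+\delta$. So colony $j$ always reads the values recorded in $x'(j-1,s)$, and we may treat them as constants.

The blocks $\Load$, $\Send$, and $\Eval$ do not read $y$, and $\Add$ changes only $y$. Hence the inverse blocks restore the workspace in each line of the program. This proves (1) and (2), and shows that $\epsilon$ does not depend on $s$. The block $\Tick$ gives the relation for the key.

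It remains to compare the two executions of $\Add$. The block $\Eval$ depends only on the scratch and the two keys, and so it produces the same vectors $o_w$ both times. The block $\Send$ acts on track $3$ by a linear map that depends only on the scratch, and so it too is the same both times. Its two inputs differ only in the bit $f_{y^-}$. If the scratch is zero, the guarded sweep is the ordinary one, and by linearity and Lemma~\ref{lem:wire} the two values of $r_w$ differ by $[y^-=w]$. If some scratch bit $z_a$ is $1$, no difference passes from $d_a$ to $d_{a+1}$, and the two values of $r_w$ are equal. The total added to $y$ is therefore $\epsilon\, o_{y^-}$. By Lemma~\ref{lem:fixed}, this is $\epsilon F_{k+1}(\kappa^-,\kappa,y^-)$.
\end{proof}

Thus a colony with nonzero scratch simulates a dead column, and the contents of the rest of the workspace have no effect on the simulation.

Define the linear map $\Lambda_k(j,s)=(jQ,j\delta+sT)$. We use the supremum norm on $\R^2$, and write $\Delta(x,\bar x)$ for the set of sites at which two colorings differ.

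\begin{lemma}\label{lem:encode}
There is a map $E_k\colon Y_{k+1}\to Y_k$ such that for $x'\ne\bar x'$, the sets $\Delta(x',\bar x')$ and $\Lambda_k^{-1}\Delta(E_kx',E_k\bar x')$ are within Hausdorff distance $3$.
\end{lemma}

\begin{proof}
Let $E_kx'$ be standard on all colonies. To define the bits owned by colony $j$ in cycle $s$, run the program with the memory initially given by $x'(j,s-1)$, reading $\kappa^-,y^-$ from $x'(j-1,s)$. Start with zero workspace, except that $z_M=1$ if column $j$ of $x'$ is dead. By the computation in Lemma~\ref{lem:simulate}, the run restores the workspace and ends with the memory given by $x'(j,s)$. So successive cycles fit together, and the first paragraph of that proof shows that the values read are the ones present in colony $j-1$. Hence $E_kx'\in Y_k$.

Consider the rectangle formed by colony $j$ and its cycle $s$. Its image under $\Lambda_k^{-1}$ lies within distance $1$ of $(j,s)$, and its coloring determines $x'(j,s)$. Its bits are owned by colony $j$ in cycle $s$, or by colony $j+1$ in cycle $s-1$ or $s$. So its coloring is determined by the values of $x'$ within distance $2$ of $(j,s)$.
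\end{proof}

\subsection{Expansive half spaces of the hierarchy}

\begin{lemma}\label{lem:transfer}
Let $k\ge K$ and $\mu'=(Q_k\mu+\delta_k)/T_k$. If $H^\downarrow_{\mu'}$ is expansive for $Y_{k+1}$, then $H^\downarrow_\mu$ is expansive for $Y_k$. The same holds for $H^\uparrow$.
\end{lemma}

\begin{proof}
Call the two half spaces $H'$ and $H$, and note that $\Lambda_kH'=H$. Suppose that $x,\bar x\in Y_k$ agree on a translate of $H$ and differ somewhere in column $i_0$. Every column meets this translate, and so $x$ and $\bar x$ have the same $\epsilon$ and $\kappa$ everywhere. For the same reason, they agree on all of column $i$ if that column is not linked, or if they agree on all of column $i-1$. Therefore every column $i\le i_0$ is linked and contains a difference. After translating, we may assume that $x$ and $\bar x$ are standard on the colonies $j\le0$ and differ in every column of these colonies.

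Form $x'$ and $\bar x'$ as in Lemma~\ref{lem:simulate}, and extend them to points of $Y_{k+1}$ using the same dead columns. Since $x'(j,s)$ is read from sites at bounded distance from $\Lambda_k(j,s)$, these points agree on a translate of $H'$. Thus $x'=\bar x'$. For each $j\le0$, the workspace of colony $j$ at the end of some cycle lies in the region where $x$ and $\bar x$ agree. By parts (1) and (2) of Lemma~\ref{lem:simulate}, all bits owned by the colonies $j\le0$ then agree at all times. So $x$ and $\bar x$ agree on the columns of colony $-1$, a contradiction.
\end{proof}

\begin{thm}\label{thm:hierarchy}
For the shift $Y_K$ and the number $\gamma$ in~\eqref{eq:gamma}:
\begin{enumerate}
\item $H^\uparrow_\mu$ is expansive for every $\mu\in\R$.
\item $H^\downarrow_\mu$ is expansive for every $\mu>-\gamma$.
\item $H^\downarrow_{-\gamma}$ is not expansive.
\end{enumerate}
\end{thm}

\begin{proof}
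Let $\gamma_k=P_K^{-1}\sum_{K\le j<k}\delta_j\theta_j$, so that $\gamma_k\to\gamma$. Set $\mu_K=\mu$ and $\mu_{k+1}=(Q_k\mu_k+\delta_k)/T_k$. Then $P_{k+1}\mu_{k+1}=P_k\mu_k+\delta_k\theta_k$, and hence
\[
\mu_k=\frac{P_K}{P_k}(\mu+\gamma_k).
\]
For large $k$ we have $\mu_k<1$, and also $\mu_k>0$ if $\mu>-\gamma$. Parts (1) and (2) follow from Lemmas~\ref{lem:apriori} and~\ref{lem:transfer}.

For (3), we first construct a long signal in $Y_k$. Let $m=Q_k-4M_k$ and let $\tau_0$ be a step at which $\Eval$ sweeps its wire. Define $x,\bar x\in Y_k$ as follows. In both, the site $(i,t)$ has key $(M_k+i,\tau_0+t)$ for $0\le i\le m$, the columns $1,\dots,m$ are linked and have zero data in row $-1$, and all other columns are dead. The dead columns are the same in both, except that the bit on track $2$ of column $0$ is different. The sweep in row $0$ carries this difference to column $m$. On the other hand, the sites $(i,t)$ and $(i-1,t)$ determine the site $(i,t-1)$. Thus
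\begin{equation}\label{eq:signal}
(m,0)\in\Delta(x,\bar x),\qquad \Delta(x,\bar x)\cap\{(i,t)\colon t\le-1,\ i\ge-t\}=\emptyset.
\end{equation}

Apply $E_K\circ\dots\circ E_{k-1}$ to $x$ and $\bar x$, and let $\Delta$ be the set on which the resulting points of $Y_K$ differ. Let $\Lambda=\Lambda_K\cdots\Lambda_{k-1}$. Each $\Lambda_j^{-1}$ has norm at most $1/2$, and so by Lemma~\ref{lem:encode} the set $\Lambda^{-1}\Delta$ is within Hausdorff distance $6$ of $\Delta(x,\bar x)$. Writing $Q_*$ and $T_*$ for the products of the $Q_j$ and the $T_j$ over $K\le j<k$, we have
\[
\Lambda^{-1}(i,t)=\Bigl(\frac i{Q_*},\ \frac{t-\gamma_ki}{T_*}\Bigr),\qquad \frac{T_*}{Q_*}\le P_k.
\]

Suppose that a finite set $S\subset H^\downarrow_{-\gamma}$ codes the origin for $Y_K$. There is $\varepsilon>0$ such that $t-\gamma_ki\le-\varepsilon$ on $S$ for all large $k$. Choose $\xi_0\in\Delta$ with $\Lambda^{-1}\xi_0$ within $6$ of $(m,0)$, and inductively choose $\xi_{h+1}\in\Delta\cap(\xi_h+S)$. For $h=\lceil13T_*/\varepsilon\rceil$, the second coordinate of $\Lambda^{-1}\xi_h$ lies in $[-C,-7]$ and the first is at least $m-CP_k$, where $C$ does not depend on $k$. So $\Delta(x,\bar x)$ contains a point $(i,t)$ with $-C-6\le t\le-1$ and $i\ge m-CP_k-6$. Since $m/P_k\to\infty$, this contradicts~\eqref{eq:signal} for large $k$. By Lemma~\ref{lem:finite}, (3) follows.
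\end{proof}

\section{Realizing light cones}\label{sec:realize}

\subsection{A single edge}
We place $Y_K$ inside a one dimensional shift by the marker method of~\cite{H,BLR}. Let $X$ be an edge shift with positive entropy. Some vertex has two distinct first return loops $u_0$ and $u_1$. For $h\ge3$, let $\CW$ be the set of words
\[
u_0^h\,u_1\,u_{j_1}\cdots u_{j_{h-1}}\,u_1
\]
in which exactly two of $j_1,\dots,j_{h-1}\in\{0,1\}$ are $0$. These words have a common length $\ell=O(h)$, and so $|\CW|/\ell\to\infty$ as $h\to\infty$.

Distinct occurrences of words of $\CW$ cannot overlap. Indeed, they are parsed uniquely into first return loops, they end in $u_1$, and they contain $u_0^h$ only at the start. We can therefore replace any of the occurrences in a point of $X$ by other words of $\CW$, obtaining a point of $X$ with occurrences at the same positions. An automorphism is \emph{supported on} $\CV\subset\CW$ if it only replaces occurrences of words of $\CV$ by words of $\CV$, in a way that depends only on the positions and contents of such occurrences. Automorphisms supported on disjoint sets commute. If $\phi$ is supported on a subset of $\CW$, then two points of the form $u_0^\infty wu_0^\infty$ with $w\in\CW$ have orbits that differ only in a vertical strip, and so
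\begin{equation}\label{eq:zero}
0\in\CR(\phi)\cap\CL(\phi).
\end{equation}
Let $X_\CV\subset X$ be the shift formed by the concatenations of words of $\CV$.

\begin{prop}\label{prop:edge}
For each upper semicomputable $b>0$ there is a constant $C$ with the following property. If $\CV\subset\CW$ and $|\CV|\ge C\ell$, then there is $\phi\in\Aut(X)$ supported on $\CV$ such that
\[
I(\phi)=[0,b],\qquad J(\phi)=\{0\},\qquad\alpha^+(\phi|_{X_\CV})=b.
\]
\end{prop}

\begin{proof}
Apply \S\ref{sec:hierarchy} with $c=1/b$, and let $A$ be the alphabet of $Y_K$. The relations~\eqref{eq:rule} have the form $x(i,t)=\pi_{x(i-1,t)}(x(i,t-1))$, where each $\pi_a$ is a permutation of $A$. Let $q$ be the denominator of the number $\rho$ in~\eqref{eq:gamma}, and set $U=q\ell P_K$ and $V=q\ell\rho$. These integers satisfy
\[
0<V<U,\qquad U\gamma+V=q\ell/b .
\]
Take $C=|A|qP_K$, and identify $A\times\Z/U\Z$ with a subset of $\CV$. Call an occurrence of $(a,f)$ a \emph{cell}, with \emph{symbol} $a$ and \emph{phase} $f$. It is \emph{attached} if it is immediately preceded by a cell of phase $f+V$.

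Define $\psi\colon X\to X$ as follows. Add $1$ to every phase. Then, for each attached cell whose phase is now $0$, replace its symbol $a$ by $\pi_{a^-}(a)$, where $a^-$ is the symbol of the preceding cell. That cell has phase $V\ne0$, and so its symbol does not change. Hence $\psi$ is an automorphism supported on $\CV$, and it preserves attachment.

Consider a sequence of attached cells at positions $\ell i$, where cell $i$ has phase $v-Vi$ at time $v$. Let $x(i,t)$ be the symbol of cell $i$ during the times
\[
Ut+Vi\le v<U(t+1)+Vi.
\]
As $0<V<U$, the definition of $\psi$ says exactly that $x$ satisfies~\eqref{eq:rule}. For $m\ne0$, the map $(i,t)\mapsto(u,v)=(\ell i,Ut+Vi)$ carries $H^\uparrow_\mu$ and $H^\downarrow_\mu$ to the half spaces above and below the line $u=mv$, where $\mu=(V-\ell/m)/U$.

We claim that if $H^\uparrow_\mu$ or $H^\downarrow_\mu$ is expansive for $Y_K$, then its image $H$ is expansive for $\U(\psi)$. Suppose two orbits agree on a translate of $H$. Each bounded interval of positions lies in this translate at some time. So the orbits have cells at the same positions with the same phases, they agree outside the cells, and each cell has the same symbol in both orbits at some time. If the histories of a cell differ, it follows that the cell is attached and that the histories of the preceding cell also differ. We then obtain a left infinite sequence of attached cells, and hence two distinct solutions of~\eqref{eq:rule} on the columns $i\le0$. Appending the same dead columns gives distinct points of $Y_K$ that agree on a translate of an expansive half space. This is impossible, proving the claim.

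Now $\mu>-\gamma$ if and only if $1/m<q/b$. By Theorem~\ref{thm:hierarchy}, the half space above $u=mv$ is expansive for all $m\ne0$, and the one below is expansive if $m<0$ or $m>b/q$. For $m=b/q$ we have $\mu=-\gamma$. Writing the pair of points given by part (3) of that theorem in bi-infinite sequences of attached cells shows that $b/q\in\CR(\psi|_{X_\CV})$. Together with~\eqref{eq:zero}, we have
\[
\CL(\psi)=\{0\},\qquad\{0,b/q\}\subset\CR(\psi)\subset[0,b/q].
\]
By~\eqref{eq:IJ}, $\phi=\psi^q$ has the required properties.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:integer}
Let $X$ be a shift of finite type with positive entropy, and let $I$ and $J$ be effective intervals such that $I\cap J$ contains an integer. Then there is $\phi\in\Aut(X)$ with $I(\phi)=I$ and $J(\phi)=J$.
\end{thm}

\begin{proof}
We may assume that $X$ is an edge shift. Composing with a power of $\sigma$, we may also assume that $I=[-a,b]$ and $J=[-a',b']$, where $a,b,a',b'\ge0$ are upper semicomputable. Proposition~\ref{prop:edge} has a mirror image, in which cells read their right neighbors, and inversion replaces the pair $(I,J)$ by $(-J,-I)$. Taking $h$ large and choosing disjoint sets $\CV_1,\dots,\CV_4\subset\CW$, we obtain automorphisms $\phi_j$ supported on $\CV_j$ whose pairs of intervals are
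\[
([0,b],\{0\}),\quad([-a,0],\{0\}),\quad(\{0\},[0,b']),\quad(\{0\},[-a',0]).
\]
If a parameter is $0$, we use the identity.

Let $\phi=\phi_1\phi_2\phi_3\phi_4$. The factors commute, and so $I(\phi)\subset I$ and $J(\phi)\subset J$. Both $I(\phi)$ and $J(\phi)$ contain $0$ by~\eqref{eq:zero}. Each nonzero endpoint is attained, because $\phi=\phi_j$ on $X_{\CV_j}$.
\end{proof}

\begin{thm}\label{thm:full}
Let $N\ge2$ and let $I,J$ be compact intervals. There is $\phi\in\Aut(X_N)$ with $I(\phi)=I$ and $J(\phi)=J$ if and only if
\begin{enumerate}
\item $I$ and $J$ are effective, and
\item $I\cap J$ meets $\frac1{v_p(N)}\Z$ for every prime $p$ dividing $N$.
\end{enumerate}
There is an endomorphism $\phi$ of $X_N$ with $I(\phi)=I$ if and only if these conditions hold with $J=I$.
\end{thm}

\begin{proof}
Necessity follows from Lemma~\ref{lem:effective} and Proposition~\ref{prop:padic}. Conversely, let $p$ divide $N$ and let $\nu=v_p(N)$. By Theorem~\ref{thm:integer}, some automorphism of $X_p$ has the pair of intervals $(\nu I,\nu J)$. Grouping symbols into blocks of length $\nu$ makes it an automorphism of $X_{p^\nu}$ with the pair $(I,J)$. The product of these over $p$ is the required automorphism of $X_N$.
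\end{proof}

\begin{thm}\label{thm:sft}
For compact intervals $I,J$, the following are equivalent.
\begin{enumerate}
\item $(I,J)=(I(\phi),J(\phi))$ for an automorphism $\phi$ of some shift of finite type.
\item $(I,J)=(I(\phi),J(\phi))$ for an automorphism $\phi$ of some full shift.
\item $I$ and $J$ are effective and $I\cap J$ contains a rational number.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:effective} and Proposition~\ref{prop:rational} show that (1) implies (3). If $I\cap J$ contains a rational with denominator $\nu$, then Theorem~\ref{thm:full} with $N=2^\nu$ gives (2). Clearly (2) implies (1).
\end{proof}

In particular, in contrast to the systems of~\cite{Ho,Z}, the spacetime of an automorphism of a shift of finite type cannot have an irrational line as its only nonexpansive line.

An automorphism is \emph{range distorted} if the ranges of the block codes of its positive iterates grow sublinearly. On a shift of finite type this is equivalent to $I(\phi)=\{0\}$, by~\cite[Proposition 5.12]{CFK}.

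\begin{cor}\label{cor:edges}
Let $X$ be a shift of finite type with positive entropy. The values of $\alpha^+$ on $\Aut(X)$ are exactly the upper semicomputable reals, and the values of $\alpha^-$ are exactly the lower semicomputable reals. Moreover, $X$ has a range distorted automorphism whose inverse is not range distorted.
\end{cor}

\begin{proof}
Use Lemma~\ref{lem:effective}, and apply Theorem~\ref{thm:integer} with $I=J$ an interval whose other endpoint is an integer. For the last statement, take $I=\{0\}$ and $J=[0,1]$.
\end{proof}

\subsection{Expansive components}
Parametrize the lines $u=mv$ by $m\in\R\cup\{\infty\}$, where $\infty$ is the horizontal axis. An \emph{expansive component} of $\phi\in\Aut(X)$ is a connected component of the set of expansive lines of $\U(\phi)$. This set is open~\cite{BL} and contains $\infty$.

\begin{cor}\label{cor:components}
The expansive components of automorphisms of shifts of finite type are exactly the following sets, and each of them occurs on a full shift.
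\begin{enumerate}
\item The complements of the effective intervals that contain a rational number.
\item The bounded intervals $(a,b)$, where $a<b$, $a$ is upper semicomputable, and $b$ is lower semicomputable.
\end{enumerate}
\end{cor}

\begin{proof}
The nonexpansive lines form the set $\CR(\phi)\cup\CL(\phi)$. By~\eqref{eq:IJ}, its convex hull is the interval $I(\phi)\cup J(\phi)$. So Theorem~\ref{thm:sft} shows that the components containing $\infty$ are the sets in (1).

Any other component is a bounded interval $(a,b)$. It is decidable whether a finite set codes the origin in $\U(\phi)$, since each finite pattern is determined by a word of $X$ in a lower row. By Lemma~\ref{lem:finite}, we can thus enumerate rational open intervals whose union is the set of expansive $m\in\R$. Fix a rational $m_0\in(a,b)$. A rational $m\ge m_0$ is less than $b$ if and only if finitely many of these intervals cover $[m_0,m]$. Hence $b$ is lower semicomputable, and similarly $a$ is upper semicomputable (compare~\cite{Z}).

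Conversely, given $(a,b)$ as in (2), choose rationals $a_0<a$ and $b_0>b$. By Theorem~\ref{thm:sft}, there are automorphisms of full shifts with $I=J=[a_0,a]$ and with $I=J=[b,b_0]$. A line is expansive for their product if and only if it is expansive for both factors. By~\eqref{eq:IJ}, $(a,b)$ is an expansive component of the product.
\end{proof}

These results describe the components one at a time. We have not determined which collections of components can occur together, nor the exact arithmetic condition on $I\cap J$ for a fixed shift of finite type that is not a full shift.

\begin{question}
Which compact sets are equal to $\CR(\phi)\cup\CL(\phi)$ for an automorphism $\phi$ of a full shift? Can such a set have infinitely many components?
\end{question}

\end{document}
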